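\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\cemb}{\hookrightarrow_c}
\newcommand{\Id}{\mathrm{Id}}

\title{Greedy bases and the complemented subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1<p<\infty$, $p\ne2$, we construct a greedy basis of $L_p$ whose subsequences span spaces that are as hard to classify as all separable Banach spaces: isomorphism between them is a complete analytic equivalence relation. This determines the complexity of isomorphism between complemented subspaces of $L_p$. We also show that no Borel condition decides whether a complemented subspace of $L_p$ with an unconditional basis has a greedy basis, or a $w$-greedy basis for some weight $w$.
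\end{abstract}

\subjclass[2020]{46B15, 41A65, 46B03, 03E15}
\maketitle

\section{Introduction}

This paper is concerned with two questions. Which complemented subspaces of $L_p=L_p[0,1]$ have a basis for which the (weighted) greedy algorithm is optimal? Can these subspaces be classified?

All our spaces are real, and a \textbf{basis} is a semi-normalized Schauder basis $\mathcal B=(e_n)$, with biorthogonal functionals $(e_n^*)$. For $A\subset\N$, the closed span of $(e_n)_{n\in A}$ is denoted by $\mathcal B[A]$. If $A$ is finite, $\mathbf 1_A=\sum_{n\in A}e_n$. The indicator function of a set $D$ is $\chi_D$, and $\N_0=\N\cup\{0\}$. The first $n$ terms of a sequence $\alpha$ form the sequence $\alpha|n$. The symbols $\lesssim$ and $\approx$ stand for inequalities up to constants. We write $X\simeq Y$ for isomorphism, and $X\cemb Y$ if $X$ is isomorphic to a complemented subspace of $Y$. We shall use Pe\l czy\'nski's observation that
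\begin{equation}\label{absorb}
X\cemb Y\ \text{ and }\ X\simeq X\oplus X\quad\Longrightarrow\quad X\oplus Y\simeq Y .
\end{equation}

The Thresholding Greedy Algorithm of S. V. Konyagin and V. N. Temlyakov \cite{KT} approximates $x$ by $\mathcal G_m(x)=\sum_{n\in A_m(x)}e_n^*(x)e_n$, where $A_m(x)$ carries $m$ coefficients of largest modulus. Weights were brought in by G. Kerkyacharian, D. Picard and V. N. Temlyakov \cite{KPT}.

\begin{defn}
Let $w\in(0,\infty)^\N$ and $w(A)=\sum_{n\in A}w_n$. A basis is \textbf{$w$-greedy} if there is $C$ such that, for all $x$ and $m$,
\[
\|x-\mathcal G_m(x)\|\le C\inf\{\|x-y\|:\ y\in\mathcal B[A],\ A\text{ finite},\ w(A)\le w(A_m(x))\}.
\]
When $w\equiv1$, the basis is called \textbf{greedy}.
\end{defn}

By \cite{KT}, a basis is greedy exactly when it is unconditional and democratic, the latter meaning that $\|\mathbf 1_A\|\approx\|\mathbf 1_B\|$ for $|A|=|B|$. So subsequences of greedy bases are greedy. In a reflexive space of nontrivial type, the dual of a greedy basis is greedy \cite{DKKT}. P. M. Bern\'a, S. J. Dilworth, D. Kutzarova, T. Oikhberg and B. Wallis \cite{BDKOW} characterized $w$-greedy bases through the $w$-Property (A). They also showed that no weight makes the canonical bases of certain Rosenthal--Woo spaces $w$-greedy.

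These criteria test a given basis. It is harder to decide whether a given \emph{space} has a greedy basis. Let $1<p<\infty$, $p\neq2$. The Haar system is greedy in $L_p$ \cite{Te}, but its subsequences span only $\ell_p$ and $L_p$ \cite{GG}. The complemented subspaces $\ell_p\oplus\ell_2$ and $\ell_p(\ell_2)$ have no greedy basis \cite{EW,S2}.

There are many more complemented subspaces. H. P. Rosenthal \cite{Ro} found the spaces $X_p$ and $B_p$, and G. Schechtman \cite{S1} obtained infinitely many from tensor powers of $X_p$. J. Bourgain, Rosenthal and Schechtman \cite{BRS} constructed a chain of $\aleph_1$ of them, distinguished by an ordinal index. See \cite{Al,AT} for further work, and \cite{KMS} for a recent extension to other function spaces. To ask whether the whole class admits a classification, one uses the following notion.

\begin{defn}
Let $R$ and $R'$ be binary relations on standard Borel spaces. We say that $R$ is \textbf{Borel reducible} to $R'$ if some Borel map $f$ satisfies $\alpha R\beta\Leftrightarrow f(\alpha)R'f(\beta)$. An analytic equivalence relation is \textbf{complete analytic} if every analytic equivalence relation is Borel reducible to it.
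\end{defn}

V. Ferenczi, A. Louveau and C. Rosendal \cite{FLR} proved that isomorphism of separable Banach spaces is complete analytic. It follows that the same holds for the complemented subspaces of Pe\l czy\'nski's universal space \cite{AFM}. For subspaces of $L_p$, $1\le p<2$, not required to be complemented, lower bounds given by Borel equivalence relations were found in \cite{FG}.

We show that the maximal complexity is already attained by the complemented subspaces of $L_p$, and indeed by the spans of subsequences of one greedy basis. Thus any system of complete invariants for these spaces would classify all separable Banach spaces.

Our spaces are cut out of $\ell_p(X_p\otimes X_p\otimes X_p)$ by sets of triples. Several ingredients have known sources. The tensor norms go back to \cite{Ro,S1,AT}. Rapidly decreasing scales were used to obtain democracy in \cite{DFOS}. The coding of quasi-orders by trees is due to \cite{LR}, and was applied to Banach spaces in \cite{FLR}. The main new step is Proposition \ref{rigid}, which recovers an infinite branch of a tree from a factorization of operators.

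The plan of the paper is the following. Section \ref{s:class} contains the construction and the classification result, Theorem \ref{main}. In Section \ref{s:exist} we turn to the existence of $w$-greedy bases (Theorems \ref{exist} and \ref{nonborel}). Both sections rest on Proposition \ref{rigid}, which is proved in Section \ref{s:branch}. Section \ref{s:q} lists some questions, and Section \ref{s:app} proves two auxiliary lemmas.

\section{Classification of subspaces with a greedy basis}\label{s:class}

Subsets of $\N$ are identified with points of $2^\N=\{0,1\}^\N$. A quasi-order is a reflexive and transitive relation.

\begin{thm}\label{main}
Let $1<p<\infty$, $p\ne2$. Then $L_p$ has a greedy basis $\mathcal B$ with the following property. For every analytic quasi-order $\preceq$ on $2^\N$ there is a continuous map $\alpha\mapsto A_\alpha\subset\N$ such that the spaces $V_\alpha=\mathcal B[A_\alpha]$ satisfy:
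\begin{itemize}
\item[a)] $V_\alpha\cemb V_\beta$ if and only if $\alpha\preceq\beta$;
\item[b)] $V_\alpha\simeq V_\beta$ if and only if $\alpha\preceq\beta$ and $\beta\preceq\alpha$.
\end{itemize}
In particular, isomorphism between the complemented subspaces $\mathcal B[A]$ of $L_p$ is a complete analytic equivalence relation.
\end{thm}

The case $p<2$ of our three theorems will follow by duality. Everywhere else we assume that
\[
2<p<\infty,\qquad r=p/2,\qquad 1/r+1/r'=1 .
\]

\subsection{The ambient space}
Let $I$ be the disjoint union of sets $I_y$, $y\in\N$, with $|I_y|=2^{4^y}$. Let $\mu$ be the measure on $I$ which is the uniform probability on each $I_y$. If $i\in I_y$, we call $v(i)=y$ the \textbf{vertex} of $i$.

Put $\Omega=\N\times I^3$, with points $\omega=(\omega_0,\omega_1,\omega_2,\omega_3)$. For $\sigma\subset\{1,2,3\}$ put $\Omega_\sigma=\N\times I^\sigma$. Each of these sets carries the product $\nu$ of the counting measure and copies of $\mu$. The vertices of a point are the vertices of its coordinates in $I$.

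For $h\ge0$ on $\Omega$, let $M_\sigma h$ be the function on $\Omega_\sigma$ obtained by integrating out the variables $\omega_l$, $l\in\{1,2,3\}\setminus\sigma$. Let $\MM$ be the direct sum of the eight spaces $L_r(\Omega_\sigma)$, with the maximum norm. We regard it as a reflexive space of functions on the countable set $\bigsqcup_\sigma\Omega_\sigma$. Write $Mh=(M_\sigma h)_\sigma$, and let $Z$ be the space of functions on $\Omega$ with
\[
\|f\|=\|M(f^2)\|^{1/2}=\max_\sigma\|M_\sigma(f^2)\|_r^{1/2}<\infty .
\]
This is a maximum of eight mixed $L_p(L_2)$-norms. The vectors $e_\omega=\nu(\omega)^{-1/p}\chi_{\{\omega\}}$ form a normalized $1$-unconditional basis of $Z$. By Lemma \ref{rosenthal}, $Z\cemb L_p$.

\begin{prop}\label{demo}
For finite $A\subset\Omega$ we have $\|\mathbf 1_A\|\approx|A|^{1/p}$. Hence $(e_\omega)$ is greedy.
\end{prop}

\begin{proof}
Fix $0\le c\le3$. An integer has at most six representations as an ordered sum of $c$ powers of $4$. So at most $6\cdot2^n$ points of $I^c$ have mass $2^{-n}$. Therefore, for finite nonempty $B\subset I^c$,
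\[
\sum_{b\in B}\mu^c(b)^{1/r'}\le\sum_{1\le 2^n\le|B|}6\cdot2^{n/r}+|B|\,|B|^{-1/r'}\lesssim|B|^{1/r}.
\]
Given $\sigma$, let $c=3-|\sigma|$, and let $A_a\subset I^c$ be the section of $A$ over $a\in\Omega_\sigma$. Then
\[
\|M_\sigma(\mathbf 1_A^2)\|_r^r=\sum_a\Big(\sum_{b\in A_a}\mu^c(b)^{1/r'}\Big)^r\lesssim\sum_a|A_a|=|A| .
\]
For $\sigma=\{1,2,3\}$ the left-hand side equals $|A|$.
\end{proof}

\subsection{Spaces associated with trees}
Let $\T=\bigcup_{n\ge0}\{0,1\}^n\times\N_0^n$, ordered by extension. The \textbf{label} of a node $t=(u,s)$ is $u$. A \textbf{tree} is a subset $T\subset\T$, possibly empty, which is closed under initial segments. We set
\[
\Pi(T)=\{\alpha\in2^\N:\ \text{there is }\gamma\in\N_0^\N\text{ with }(\alpha|n,\gamma|n)\in T\text{ for all }n\}.
\]
If $t=(u,s)$ has length $n$ and $\gamma\in\N_0^\N$, we write $t+\gamma=(u,s+\gamma|n)$.

Lemma \ref{graphs} provides a finite regular bipartite graph $F_u$ for each finite binary sequence $u$. We write $|F_u|$ for its number of edges. If $u$ has length $n\ge1$, then:
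\begin{enumerate}
\item[F1)] the degree of $F_u$ is at least $n$;
\item[F2)] a subgraph of $F_u$ which is isomorphic to a subgraph of some $F_{u'}$, $u'\ne u$, has at most $2|F_u|/n$ edges.
\end{enumerate}
We number the vertices of $F_u$ as $1,\dots,q(u)$, with one side of the bipartition preceding the other. Edges are written $(a,b)$ with $a<b$.

Split $\N$ into two infinite sets, the set $P$ of \textbf{base vertices} and the set of \textbf{apexes}. Assign to each $y\in P$ a node $\tau(y)\in\T$, using every node infinitely often, and put
\[
P_t=\{y\in P:\ \tau(y)\text{ equals or extends }t\}.
\]
Assign to each apex $z$ a node $\tau(z)=(u,s)$ and an injection $\phi_z:\{1,\dots,q(u)\}\to P_{\tau(z)}$, using every such pair infinitely often. We call $u$ the label of $z$.

\begin{defn}
For a tree $T$, let $G_T$ be the set of all triples $(\phi_z(a),\phi_z(b),z)$, where $z$ is an apex with $\tau(z)=(u,s)\in T$ and $(a,b)$ is an edge of $F_u$. Let
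\[
\Omega_T=\{\omega\in\Omega:\ (v(\omega_1),v(\omega_2),v(\omega_3))\in G_T\},
\]
and let $Z_T$ be the closed span of $\{e_\omega:\omega\in\Omega_T\}$.
\end{defn}

Thus a point of $\Omega_T$ has two base vertices and one apex. Each apex belongs to only finitely many triples.

\begin{defn}
Let $H$ be a countable set of triples and $0<\theta<1$. Then $U_\theta(H)$ denotes $\ell_2(H)$ with the equivalent norm
\[
\|c\|=\max_{\sigma\subset\{1,2,3\}}\theta^{3-|\sigma|}\Big(\sum_{\mathcal C}\Big(\sum_{\xi\in\mathcal C}c_\xi^2\Big)^{p/2}\Big)^{1/p},
\]
where $\mathcal C$ runs over the classes of triples that agree in all the coordinates from $\sigma$. Put $\theta_j=2^{-j(1/2-1/p)}$. Let $Y_T$ be the $\ell_p$-sum of the spaces $U_{\theta_j}(G_T)$, $j\in\N$, each repeated infinitely often.
\end{defn}

The spaces $Y_T$ are modelled on Rosenthal's $B_p$. Both $Y_T$ and $Z_T$ are isomorphic to their own $\ell_p$-sums, and hence to their squares. For $Z_T$ this comes from the variable $\omega_0$.

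Finally, we define the triples that will detect a given $\alpha\in2^\N$. For $n\ge1$ and $q=q(\alpha|n)$, let $H_{\alpha,n}$ consist of the triples
\begin{equation}\label{triples}
\big(m_a,\ m_b,\ (n,m_1,\dots,m_{q+1})\big),
\end{equation}
where $(a,b)$ is an edge of $F_{\alpha|n}$ and $n\le m_1<\dots<m_{q+1}$. Put $H_\alpha=\bigcup_nH_{\alpha,n}$.

\begin{prop}\label{mono}
Let $S$ and $T$ be trees.
\begin{itemize}
\item[a)] If $S+\gamma\subset T$ for some $\gamma\in\N_0^\N$, then $Y_S\cemb Y_T$ and $Z_S\cemb Z_T$.
\item[b)] $Y_T\cemb Z_T$.
\item[c)] If $\alpha\in\Pi(T)$, then every $U_{\theta_j}(H_\alpha)$ is isometric to a $1$-complemented subspace of $Y_T$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $(E_i)$ are disjoint nonempty sets, each inside a single $I_y$. Then any family of functions $\chi_{\{k\}\times E_i\times E_{i'}\times E_{i''}}$ spans a $1$-complemented subspace of $Z$. Indeed, restrictions to subsets of $\Omega$ are contractions. So is averaging over the sets $E_i$ in one variable: on a finitely supported function it is a convex combination of isometries, induced by measure preserving permutations of that variable.

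a) Given $j\in\N$, we choose an injection $\psi:\N\to\N$ with $\psi(y)\ge y+j$ as follows. First send each base vertex $y$ to a base vertex with node $\tau(y)+\gamma$, so that $\psi(P_t)\subset P_{t+\gamma}$. Then send each apex $z$ to an apex with node $\tau(z)+\gamma$ and injection $\psi\circ\phi_z$. There are infinitely many choices at every step. Acting coordinatewise, $\psi$ maps $G_S$ into $G_T$. This gives $Y_S\cemb Y_T$.

Next, split each $I_{\psi(y)}$ into sets $E_i$, $i\in I_y$, with $\mu(E_i)=\mu(i)$. The map
\[
\chi_{\{\omega\}}\mapsto\chi_{\{\omega_0\}\times E_{\omega_1}\times E_{\omega_2}\times E_{\omega_3}}
\]
is an isometry from $Z_S$ onto a $1$-complemented subspace of $Z_T$.

b) Take $\psi$ as above with $S=T$ and $\gamma=0$, and choose $E_y\subset I_{\psi(y)}$ of measure $2^{-j}$. Send the unit vector indexed by $(x,y,z)\in G_T$ to $2^{3j/p}\chi_{\{1\}\times E_x\times E_y\times E_z}$. The $\sigma$-th mixed norm acquires the factor
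\[
2^{3j/p}\,2^{-j(3-|\sigma|)/2}\,2^{-j|\sigma|/p}=\theta_j^{3-|\sigma|}.
\]
So $U_{\theta_j}(G_T)$ is isometric to a $1$-complemented subspace of $Z_T$. Now take $\ell_p$-sums.

c) Let $t_m=(\alpha|m,\gamma|m)\in T$ for all $m$, and pick $y_m\in P$ with $\tau(y_m)=t_m$. Note that $y_m\in P_{t_n}$ for $m\ge n$. To each tuple $(n,m_1,\dots,m_{q+1})$ assign its own apex, with node $t_n$ and injection $a\mapsto y_{m_a}$. This maps $H_\alpha$ into $G_T$ by an injection in each coordinate.
\end{proof}

We need a converse to c). Let $W$ be a space of functions on a countable set in which the unit vectors are a $1$-unconditional basis, up to normalization. Then $W(\ell_2)$ is the space of $\ell_2$-valued functions $f$ whose pointwise norm $|f|$ lies in $W$. Its dual is $W^*(\ell_2)$, under the pairing $\sum_\omega\langle f(\omega),g(\omega)\rangle$. Khintchine's inequality, applied pointwise, gives
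\begin{equation}\label{khin}
\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|\le\sqrt2\ \E\Big\|\sum_i\pm f_i\Big\|
\end{equation}
in both $W(\ell_2)$ and $W^*(\ell_2)$.

\begin{prop}\label{rigid}
Let $T$ be a tree, $\alpha\in2^\N$ and $0<\theta<1$. Suppose that the operators
\[
\Phi:U_\theta(H_\alpha)\to Z_T(\ell_2),\qquad\Psi:Z_T(\ell_2)\to U_\theta(H_\alpha)
\]
are such that $\Id-\Psi\Phi$ is compact and $\theta\|\Phi\|\|\Psi\|\le1/50$. Then $\alpha\in\Pi(T)$.
\end{prop}

We postpone the proof to Section \ref{s:branch}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $p>2$. By \eqref{absorb}, $Z_\T\oplus L_p\simeq L_p$. The normalized Haar system is unconditional and satisfies $\|\mathbf 1_A\|\approx|A|^{1/p}$ \cite{Te}. By Proposition \ref{demo}, its union with the basis of $Z_\T$ gives a greedy basis $\mathcal B$ of $L_p$.

By \cite[Theorem 2.4]{LR}, there is a set $\mathcal S\subset\bigcup_n\{0,1\}^n\times\{0,1\}^n\times\N_0^n$, closed under initial segments, such that:
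\begin{enumerate}
\item[i)] $\alpha\preceq\beta$ if and only if, for some $\gamma\in\N_0^\N$, $(\alpha|n,\beta|n,\gamma|n)\in\mathcal S$ for all $n$;
\item[ii)] if $(u,u',s)\in\mathcal S$ and $(u',u'',s')\in\mathcal S$, then $(u,u'',s+s')\in\mathcal S$.
\end{enumerate}
Let $T_\alpha$ consist of the nodes $(u,s)$, of any length $n$, with $(u,\alpha|n,s)\in\mathcal S$. Let $A_\alpha$ index the basis of $Z_{T_\alpha}$ inside $\mathcal B$. Whether a given index lies in $A_\alpha$ depends on finitely many terms of $\alpha$, so $\alpha\mapsto A_\alpha$ is continuous. By i), $\Pi(T_\beta)=\{\alpha:\alpha\preceq\beta\}$.

If $\alpha\preceq\beta$, take $\gamma$ as in i). By ii), $T_\alpha+\gamma\subset T_\beta$. Hence $Z_{T_\alpha}\cemb Z_{T_\beta}$ and $Y_{T_\alpha}\cemb Y_{T_\beta}$. By Proposition \ref{mono} b), either of these relations implies $Y_{T_\alpha}\cemb Z_{T_\beta}$.

Conversely, suppose that $Y_{T_\alpha}\cemb Z_{T_\beta}$. Since $\alpha\in\Pi(T_\alpha)$, Proposition \ref{mono} c) shows that the identities of the spaces $U_{\theta_j}(H_\alpha)$ factor through $Z_{T_\beta}$ with a constant independent of $j$. So they also factor uniformly through $Z_{T_\beta}(\ell_2)$. As $\theta_j\to0$, Proposition \ref{rigid} gives $\alpha\in\Pi(T_\beta)$. We have proved that
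\begin{equation}\label{equiv}
\alpha\preceq\beta\iff Z_{T_\alpha}\cemb Z_{T_\beta}\iff Y_{T_\alpha}\cemb Y_{T_\beta}\iff Y_{T_\alpha}\cemb Z_{T_\beta}.
\end{equation}
This contains a), and b) follows from a) and \eqref{absorb}.

For the conjugate exponent, use the dual basis of $\mathcal B$. It is greedy, and its subsequences span isomorphic copies of the spaces $\mathcal B[A]^*$. Both $\cemb$ and $\simeq$ are invariant under duality of reflexive spaces.

The last assertion follows from b), since isomorphism is an analytic relation and every analytic equivalence relation is Borel reducible to one on $2^\N$.
\end{proof}

\begin{rem}
Lipschitz isomorphic separable reflexive spaces embed complementably into each other \cite{HM}. So, as in \cite{FLR}, part b) also holds with Lipschitz isomorphism in place of $\simeq$.
\end{rem}

\section{Existence of $w$-greedy bases}\label{s:exist}

The same construction encodes any analytic quasi-order in the existence of greedy bases.

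\begin{thm}\label{exist}
In the setting of Theorem \ref{main}, there are complemented subspaces $W_\alpha$ of $L_p$, with unconditional bases, which also satisfy a) and b) and have no $w$-greedy basis for any weight $w$. Moreover, the following are equivalent:
\begin{itemize}
\item[i)] $\alpha\preceq\beta$;
\item[ii)] $W_\alpha\oplus V_\beta$ has a greedy basis;
\item[iii)] $W_\alpha\oplus V_\beta$ has a $w$-greedy basis for some weight $w$.
\end{itemize}
\end{thm}

\begin{thm}\label{nonborel}
Let $1<p<\infty$, $p\ne2$. Then $L_p$ has an unconditional basis $\mathcal B'$ for which
\[
\{A\subset\N\text{ infinite}:\ \mathcal B'[A]\text{ has a greedy basis}\}
\]
is a complete analytic set, and therefore is not Borel. The set is unchanged if we ask for a $w$-greedy basis for some $w$.
\end{thm}

\begin{rem}\label{weights}
In a space containing no copy of $c_0$, every $w$-greedy basis is greedy. Indeed, such a basis is unconditional, has the $w$-Property (A), and is $w$-superdemocratic \cite[Theorem 2.1, Proposition 3.8]{BDKOW}. The absence of $c_0$ forces $0<\inf w_n\le\sup w_n<\infty$ \cite[Proposition 3.10]{BDKOW}. The basis then has the unweighted Property (A), and so it is greedy \cite[Proposition 3.2, Theorem 2.1]{BDKOW}.
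\end{rem}

Both theorems follow from the next proposition. The truncation argument in its proof is adapted from \cite[Proposition 1]{S2}.

\begin{prop}\label{obstruct}
If $Y_S\oplus Z_T$ has a greedy basis, then $\Pi(S)\subset\Pi(T)$.
\end{prop}

\begin{proof}
Let $\alpha\in\Pi(S)$, and let $(b_n)$ be a greedy basis of $W=Y_S\oplus_pZ_T$. This space embeds into $L_p$ and contains $\ell_p$. By the Kadec--Pe\l czy\'nski theorem \cite{KP}, a semi-normalized unconditional basic sequence in $L_p$, $p>2$, either is equivalent to the basis of $\ell_2$ or has a subsequence equivalent to the basis of $\ell_p$. Here the second case must occur. Democracy and unconditionality then give $\|\sum_{n\in A}\pm b_n\|\lesssim|A|^{1/p}$. For any operator $R$ from $W$ into a Hilbert space,
\[
\sum_{n\in A}\|Rb_n\|^2=\E\Big\|\sum_{n\in A}\pm Rb_n\Big\|^2\lesssim|A|^{2/p},
\]
and hence $\|Rb_n\|\to0$.

Enumerate the summands of $Y_S$, which are isomorphic to Hilbert spaces. Let $R_k$ be the projection of $W$ onto the first $k$ of them, with $R_0=0$. By the above, there are $k_n\to\infty$ such that $|b_n^*(R_{k_n}b_n)|\le1/4$ for all $n$. So we can choose finite sets $Q_n$ of coordinates of $W$, avoiding the first $k_n$ summands, with
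\[
c_n:=b_n^*(\chi_{Q_n}b_n)\ge1/2 .
\]

View the elements of $W(\ell_2)$ as sequences $(f_n)$ in $W$. Let $\widetilde W$ be the subspace where each $f_n$ is supported on $Q_n$. Define $\Phi_0:W\to\widetilde W$ and $\Psi_0:\widetilde W\to W$ by
\[
\Phi_0x=\big(b_n^*(x)\chi_{Q_n}b_n\big)_n,\qquad\Psi_0\big((f_n)\big)=\sum_nc_n^{-1}b_n^*(f_n)b_n .
\]
The operator $\Phi_0$ is bounded by \eqref{khin} and unconditionality. For $x^*\in W^*$ and a finite sequence $(f_n)$, the Cauchy--Schwarz inequality and \eqref{khin} give
\[
\big|x^*\Psi_0\big((f_n)\big)\big|\le2\,\|(f_n)\|\,\Big\|\Big(\sum_n|x^*(b_n)b_n^*|^2\Big)^{1/2}\Big\|\lesssim\|(f_n)\|\,\|x^*\| .
\]
So $\Psi_0$ is bounded too, and $\Psi_0\Phi_0=\Id$.

Each summand of $Y_S$ meets only finitely many sets $Q_n$. Hence $\widetilde W=E\oplus_pE'$, where $E$ is an $\ell_p$-sum of finite-dimensional spaces and $E'$ is $1$-complemented in $Z_T(\ell_2)$. By Proposition \ref{mono} c), the identity of $U_{\theta_j}(H_\alpha)$ factors through $E\oplus_pZ_T(\ell_2)$ with a constant independent of $j$.

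As in Pitt's theorem, every operator from $E$ to a Hilbert space is compact, because $E$ is reflexive and each of its normalized weakly null sequences has an $\ell_p$-subsequence. Discarding the part of the factorization that passes through $E$, we obtain the hypotheses of Proposition \ref{rigid} for large $j$. Thus $\alpha\in\Pi(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By Remark \ref{weights} we may ignore the weights. By the duality theorem of \cite{DKKT} we may then assume that $p>2$. Let $W_\alpha$ be a complemented copy of $Y_{T_\alpha}$ in $L_p$. Properties a) and b) follow from \eqref{equiv} and \eqref{absorb}. Proposition \ref{obstruct} with $T=\emptyset$ shows that $W_\alpha$ has no greedy basis.

If $\alpha\preceq\beta$, then $W_\alpha\oplus V_\beta\simeq V_\beta$ by \eqref{equiv} and \eqref{absorb}, so ii) holds. If ii) holds, then $\alpha\in\Pi(T_\alpha)\subset\Pi(T_\beta)$ by Proposition \ref{obstruct}, so $\alpha\preceq\beta$.
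\end{proof}

\begin{proof}[Proof of Theorem \ref{nonborel}]
Again we may ignore the weights and assume that $p>2$. Let $\mathcal B'$ be the natural unconditional basis of $Y_\T\oplus Z_\T\oplus L_p\simeq L_p$. The set in question is analytic, since ``$(b_n)$ is a greedy basis of $\mathcal B'[A]$'' is a Borel condition on $(A,(b_n))\in2^\N\times L_p^\N$.

Let $S=\{(0^n,0^n):n\ge0\}$. For a tree $\mathcal R$ on $\N_0$, let $T(\mathcal R)$ consist of the nodes $(0^n,s)$, where $s\in\mathcal R$ has length $n$. The set of indices spanning $Y_S\oplus Z_{T(\mathcal R)}$ depends continuously on $\mathcal R$.

If $\mathcal R$ has an infinite branch $\gamma$, then $S+\gamma\subset T(\mathcal R)$. In that case $Y_S\oplus Z_{T(\mathcal R)}\simeq Z_{T(\mathcal R)}$ has a greedy basis. Otherwise $\Pi(T(\mathcal R))=\emptyset$, and Proposition \ref{obstruct} rules out a greedy basis. This finishes the proof, because the trees with an infinite branch form a complete analytic set \cite[27.1]{Ke}.
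\end{proof}

\section{Recovering a branch from a factorization}\label{s:branch}

In this section we prove Proposition \ref{rigid}, whose notation we keep. Let $K=2\|\Phi\|\|\Psi\|$, so that $K\theta\le1/25$. After rescaling, $\|\Phi\|=1/\sqrt2$ and $\|\Psi\|=K/\sqrt2$.

Let $\delta_\xi$, $\xi\in H_\alpha$, be the unit vectors of $U_\theta(H_\alpha)$, and let $\delta_\xi^*$ be the coordinate functionals. Put
\[
h_\xi=|\Phi\delta_\xi|^2,\qquad g_\xi=|\Psi^*\delta_\xi^*|,\qquad
\kappa_\xi(D)=\sum_{\omega\in D}h_\xi(\omega)^{1/2}g_\xi(\omega)\quad(D\subset\Omega_T).
\]
Since $(\delta_\xi)$ is weakly null and $\Id-\Psi\Phi$ is compact,
\begin{equation}\label{mass}
K\ge\kappa_\xi(\Omega_T)\ge\delta_\xi^*(\Psi\Phi\delta_\xi)\longrightarrow1\qquad(\xi\to\infty).
\end{equation}
Our task is to locate the mass of the measures $\kappa_\xi$. The following estimates are the tool for this.

\begin{lem}\label{key}
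\begin{itemize}
\item[a)] For every finitely supported probability $(\pi_\xi)$ on $H_\alpha$,
\[
\Big\|\sum\pi_\xi Mh_\xi\Big\|\le\Big\|\sum\pi_\xi^{1/2}\delta_\xi\Big\|^2 .
\]
In particular, $\|Mh_\xi\|\le1$.
\item[b)] Let $0\le j\le3$, and suppose that all the triples of $H'\subset H_\alpha$ agree in $3-j$ given coordinates. Let $D_\xi\subset\Omega_T$ for $\xi\in H'$. If $(c,\rho)\in\mathbb R\oplus\MM$ lies in the weakly closed convex hull of the pairs $\big(\kappa_\xi(D_\xi),M(\chi_{D_\xi}h_\xi)\big)$, $\xi\in H'$, then
\[
c\le K\theta^{-j}\|\rho\|^{1/2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Part a) is \eqref{khin} for the vectors $\pi_\xi^{1/2}\Phi\delta_\xi$.

For b), let $\pi$ be a finitely supported probability on $H'$. The norm of $U_\theta(H_\alpha)$ dominates $\theta^j$ times the norm of $\ell_2(H')$, so $\|\sum\pm\pi_\xi^{1/2}\delta_\xi^*\|\le\theta^{-j}$. By the Cauchy--Schwarz inequality and \eqref{khin},
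\begin{align*}
\sum\pi_\xi\kappa_\xi(D_\xi)
&\le\Big\|\Big(\sum\pi_\xi\chi_{D_\xi}h_\xi\Big)^{1/2}\Big\|_{Z_T}\Big\|\Big(\sum\pi_\xi g_\xi^2\Big)^{1/2}\Big\|_{Z_T^*}\\
&\le K\theta^{-j}\Big\|\sum\pi_\xi M(\chi_{D_\xi}h_\xi)\Big\|^{1/2}.
\end{align*}
Thus the inequality holds on the convex hull and on its norm closure. By Mazur's theorem, this is also its weak closure.
\end{proof}

Fix a free ultrafilter $\mathcal U$ on $\N$. The next lemma says that, for large $n$, the triples of $H_{\alpha,n}$ have to use apexes with the correct label $\alpha|n$.

\begin{lem}\label{level}
Suppose that $(16/n)^{1/r'}\le\theta^6$. Then there are a finite set $S_n\subset T$ of nodes with label $\alpha|n$, a set $\Lambda_n\subset\Omega_T$, and an ultrafilter $\mathcal W_n$ on $H_{\alpha,n}$ such that:
\begin{itemize}
\item[a)] the apex $z$ of each point of $\Lambda_n$ satisfies $\tau(z)\in S_n$;
\item[b)] the image of $\mathcal W_n$ under the second coordinate map is $\mathcal U$;
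\item[c)] $\lim_{\mathcal W_n}\kappa_\xi(\Lambda_n)>1/2$ and $\lim_{\mathcal W_n}\|M_\emptyset(\chi_{\Lambda_n}h_\xi)\|_r<2\theta^6$.
\end{itemize}
\end{lem}

\begin{proof}
Let $F=F_{\alpha|n}$ have $q$ vertices and degree $d$. By F1), $d^{-1/r'}\le\theta^6$. For an edge $e=(a,b)$, let $h_e$ and $\kappa_e$ be the objects attached to the triple \eqref{triples}. They are functions of $m_1,\dots,m_{q+1}$. For $0\le k\le q$, put
\[
\LL_k=\lim_{m_{k+1}\to\mathcal U}\cdots\lim_{m_{q+1}\to\mathcal U}.
\]
This is the limit along a product ultrafilter, and its value depends on $m_1,\dots,m_k$. Limits of bounded families in $\MM$ are taken weakly, or equivalently pointwise. A statement holds for \emph{almost all} $(m_1,\dots,m_k)$ if it holds on a member of the corresponding product ultrafilter.

Let $\rho_e^k=\LL_kMh_e$, and let $j(e,k)$ be the number of elements of $\{a,b,q+1\}$ that exceed $k$. When $e$ and $m_1,\dots,m_k$ are fixed, the triples \eqref{triples} agree in $3-j(e,k)$ coordinates. We claim that
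\begin{equation}\label{upper}
\|\rho_e^k\|\le\theta^{2j(e,k)}.
\end{equation}
To see this, select among these triples a sequence $(\xi_l)$, pairwise distinct in each of the other $j(e,k)$ coordinates, such that $Mh_{\xi_l}\to\rho_e^k$ pointwise. Then
\[
\Big\|L^{-1/2}\sum_{l\le L}\delta_{\xi_l}\Big\|\le\max\{\theta^{j(e,k)},L^{1/p-1/2}\}.
\]
Now \eqref{upper} follows from Lemma \ref{key} a) and Fatou's lemma.

\medskip
\noindent\underline{Step 1: locating the three vertices.}
For finite $J\subset\N$, let $[J]$ be the finite set of points of $\bigsqcup_\sigma\Omega_\sigma$ whose coordinate $\omega_0$ and whose vertices all lie in $J$. Choose finite sets $J_0\subset J_1\subset\dots\subset J_q$, with $J_k$ depending only on $m_1,\dots,m_k$, such that
\begin{equation}\label{tail}
\|\chi_{[J_k]^c}\,\rho_e^k\|\le\theta^8\qquad\text{for all edges }e .
\end{equation}
The sets $\Delta_k=J_k\setminus J_{k-1}$, $1\le k\le q$, are disjoint. Put
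\[
\Omega'=\{\omega\in\Omega_T:\omega_0\in J_0\},\qquad\eta_e=\|M_\emptyset(\chi_{\Omega'}h_e)\|_r .
\]
Since $J_0$ is a fixed finite set, \eqref{upper} gives
\begin{equation}\label{eta}
\LL_0\eta_e\le\theta^6 .
\end{equation}
For $e=(a,b)$, let $\Gamma_e$ be the set of points of $\Omega'$ with one base vertex in $\Delta_a$, the other in $\Delta_b$, and the apex outside $J_q$. We show that
\begin{equation}\label{step1}
\LL_0\,\kappa_e(\Omega_T\setminus\Gamma_e)\le5K\theta .
\end{equation}

First, \eqref{tail} and Lemma \ref{key} b) with $j=3$ give $\LL_0\kappa_e(\Omega_T\setminus\Omega')\le K\theta$.

Next, let $k\in\{a,b\}$ and $j=j(e,k)\le2$. Let $D$ be the set of points of $\Omega'$ with no vertex in $\Delta_k$. It depends only on $m_1,\dots,m_k$. The function $\LL_kM(\chi_Dh_e)$ is dominated by $\rho_e^k$ and vanishes on $[J_k]\setminus[J_{k-1}]$. Hence
\[
\LL_k\kappa_e(D)\le K\theta^{-j}\big(\theta^8+\|\chi_{[J_{k-1}]}\,\rho_e^k\|\big)^{1/2}.
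\]
The set $[J_{k-1}]$ is finite and independent of $m_k$. So the limit of the last norm as $m_k\to\mathcal U$ is at most $\|\rho_e^{k-1}\|\le\theta^{2j+2}$. Thus $\LL_{k-1}\kappa_e(D)\le\sqrt2K\theta$.

Finally, the set $D'$ of points of $\Omega'$ with apex in $J_q$ is finite and independent of $m_{q+1}$. Therefore $\LL_q\|M(\chi_{D'}h_e)\|\le\|\rho_e^q\|\le\theta^2$. Lemma \ref{key} b), applied to single triples with $j=0$, gives $\LL_q\kappa_e(D')\le K\theta$.

A point outside these four exceptional sets belongs to $\Gamma_e$. Since $2+2\sqrt2\le5$, we obtain \eqref{step1}.

\medskip
\noindent\underline{Step 2: confining the base coordinates to sets of bounded measure.}
Fix $m_1,\dots,m_q$ and a vertex $a$ of $F$, on either side. Let
\[
\varphi=\frac1d\sum_{e\ni a}\LL_qM(\chi_{\Gamma_e}h_e)\in\MM,
\]
with components $\varphi_\sigma$. By Fatou's lemma,
\begin{equation}\label{fatou}
\int_I\varphi_{\{l\}}(i_0,i)\,d\mu(i)\le\varphi_\emptyset(i_0)\qquad(i_0\in\N,\ l=1,2).
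\end{equation}
Consequently the sets
\[
R_a(i_0)=\Big\{i\in I:\ v(i)\in\Delta_a,\ \max_{l=1,2}\varphi_{\{l\}}(i_0,i)>\varphi_\emptyset(i_0)\Big\}
\]
satisfy $\mu(R_a(i_0))\le2$. For $e\ni a$, let $E_{e,a}$ consist of those $\omega\in\Gamma_e$ whose coordinate with vertex in $\Delta_a$ lies outside $R_a(\omega_0)$.

By \eqref{eta}, for almost all $(m_1,\dots,m_q)$ we have $\LL_q\eta_e<2\theta^6$ for all $e$, and hence $\|\varphi_\emptyset\|_r\le2\theta^6$. Assuming this, we estimate the components of
\[
\rho=\frac1d\sum_{e\ni a}\LL_qM(\chi_{E_{e,a}}h_e)\le\varphi .
\]
\begin{itemize}
\item We have $\|\rho_\emptyset\|_r\le2\theta^6$.
\item If $3\in\sigma$, then $\rho_\sigma$ vanishes on $[J_q]$, so $\|\rho_\sigma\|_r\le\theta^8$ by \eqref{tail}.
\item Let $\emptyset\ne\sigma\subset\{1,2\}$, and consider the points having a vertex outside $\Delta_a$. The term of the edge joining $a$ to $a'$ can be nonzero there only if that vertex is in $\Delta_{a'}$. So the $d$ terms are disjointly supported on these points, and this part of $\rho_\sigma$ has norm at most $d^{-1/r'}\le\theta^6$.
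\item What remains occurs only for $\sigma=\{l\}$, $l=1,2$, at points $(i_0,i)$ with $v(i)\in\Delta_a$ and $i\notin R_a(i_0)$. There $\rho_{\{l\}}\le\varphi_{\{l\}}\le\varphi_\emptyset(i_0)$. By \eqref{fatou}, this part has norm at most $\|\varphi_\emptyset\|_r\le2\theta^6$.
\end{itemize}
Thus $\|\rho\|\le3\theta^6$. As $F$ is bipartite, all the triples involved have $m_a$ in the same position. Lemma \ref{key} b) with $j=2$ yields
\[
\frac1d\sum_{e\ni a}\LL_q\kappa_e(E_{e,a})\le2K\theta .
\]
For $e=(a,b)$, put $\Gamma_e'=\Gamma_e\setminus(E_{e,a}\cup E_{e,b})$. Summing over the vertices and using $qd=2|F|$, we get
\begin{equation}\label{step2}
\frac1{|F|}\sum_e\LL_0\,\kappa_e(\Gamma_e\setminus\Gamma'_e)\le4K\theta .
\end{equation}

\medskip
\noindent\underline{Step 3: discarding the wrong labels.}
Let $N_e$ be the set of points of $\Gamma_e'$ whose apex has a label different from $\alpha|n$. Fix $m_1,\dots,m_{q+1}$ with $\eta_e<2\theta^6$ for all $e$. By \eqref{eta}, almost all choices have this property. Put
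\[
h=\frac1{|F|}\sum_e\chi_{N_e}h_e .
\]
We claim that $\|Mh\|\le2\theta^6$. The bound for $\sigma=\emptyset$ is clear.

If $\sigma$ meets $\{1,2\}$, then at each point of $\Omega_\sigma$ at most $d$ of the functions $M_\sigma(\chi_{N_e}h_e)$ are nonzero, because the sets $\Delta_a$ are disjoint. Since $|F|\ge d^2$, it follows that
\[
\|M_\sigma h\|_r\le(d/|F|)^{1/r'}\le d^{-1/r'}\le\theta^6 .
\]

It remains to treat $\sigma=\{3\}$. Let $N_e(i_0,i_3)\subset I^2$ be the section of $N_e$ at $\omega_0=i_0$, $\omega_3=i_3$. We show that
\begin{equation}\label{sparse}
\frac1{|F|}\sum_e\mu^2\big(N_e(i_0,i_3)\big)\le\frac{16}n .
\end{equation}
We may assume that $z=v(i_3)$ is an apex with a label $u'\ne\alpha|n$, since otherwise the sections are empty. Independently for each vertex $a$ of $F$, choose a random point $\iota_a$, equal to $i\in R_a(i_0)$ with probability $\mu(i)/2$, and undefined with the remaining probability. Say that an edge $(a,b)$ \emph{survives} if $\iota_a$ and $\iota_b$ are defined and $v(\iota_a)$, $v(\iota_b)$ are adjacent in the graph $\phi_z(F_{u'})$.

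Each pair in $N_e(i_0,i_3)$, where $e=(a,b)$, has adjacent vertices in that graph and lies in $R_a(i_0)\times R_b(i_0)$ or in $R_b(i_0)\times R_a(i_0)$. Hence
\[
\mu^2\big(N_e(i_0,i_3)\big)\le8\,\mathbb P(e\text{ survives}).
\]
The map $a\mapsto v(\iota_a)\in\Delta_a$ is injective where it is defined. By F2), at most $2|F|/n$ edges survive in any outcome. This proves \eqref{sparse}.

By H\"older's inequality, applied jointly in $e$, $\omega_1$ and $\omega_2$,
\[
\big(M_{\{3\}}h(i_0,i_3)\big)^r\le\Big(\frac{16}n\Big)^{r/r'}\frac1{|F|}\sum_e\int_{I^2}h_e(i_0,\cdot,\cdot,i_3)^r\,d\mu^2 .
\]
Integrating and using $\|h_e\|_{L_r(\Omega)}\le1$, we find that $\|M_{\{3\}}h\|_r\le(16/n)^{1/r'}\le\theta^6$. The claim is proved.

The triples under consideration share their third coordinate. So Lemma \ref{key} b) applies with $j=2$, and passing to the limit gives
\begin{equation}\label{step3}
\frac1{|F|}\sum_e\LL_0\,\kappa_e(N_e)\le2K\theta .
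\end{equation}

\medskip
\noindent\underline{Step 4: choosing the nodes.}
By \eqref{mass}, \eqref{step1}, \eqref{step2} and \eqref{step3}, some edge $e=(a,b)$ satisfies
\[
\LL_0\,\kappa_e(\Gamma'_e\setminus N_e)\ge1-11K\theta>1/2 .
\]
Using \eqref{eta} as well, fix $m_1,\dots,m_{b-1}$ such that
\[
\LL_{b-1}\kappa_e(\Gamma_e'\setminus N_e)>1/2,\qquad\LL_{b-1}\eta_e<2\theta^6 .
\]
Since $a<b$, the finite set $J_a$ is now fixed. Let $S_n$ be the finite set of nodes $t\in T$ with label $\alpha|n$ and $P_t\cap J_a\ne\emptyset$. Let $\Lambda_n$ be the set of points of $\Omega'$ whose apex $z$ satisfies $\tau(z)\in S_n$.

A point of $\Gamma_e'\setminus N_e$ has an apex $z$ with label $\alpha|n$, and a base vertex in $P_{\tau(z)}\cap J_a$. So $\Gamma_e'\setminus N_e\subset\Lambda_n$ for all values of the remaining variables. Let $\mathcal W_n$ be the image of the product ultrafilter under the map sending $(m_b,\dots,m_{q+1})$ to the triple \eqref{triples}. Then a), b) and c) hold.
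\end{proof}

It remains to join the nodes found at different levels into one branch.

\begin{proof}[Proof of Proposition \ref{rigid}]
Suppose that $\alpha\notin\Pi(T)$. We consider only integers $n$ to which Lemma \ref{level} applies. Put
\[
C_n=\bigcup_{t\in S_n}P_t,\qquad\lambda_n(D)=\lim_{\mathcal W_n}\kappa_\xi(D).
\]
Then $\lambda_n$ is a bounded, finitely additive measure on $\Omega_T$. Both base vertices of each point of $\Lambda_n$ lie in $C_n$. We claim that, for fixed $n$ and $l\in\{1,2\}$,
\begin{equation}\label{vanish}
\lim_{n'\to\infty}\lambda_n\{\omega:\ v(\omega_l)\in C_{n'}\}=0 .
\end{equation}
Indeed, the image of $\lambda_n$ under $\omega\mapsto v(\omega_l)$ defines a finite Radon measure on the Stone--\v Cech compactification of $\N$. If \eqref{vanish} failed, then by Fatou's lemma some point of this compactification would belong to the closures of infinitely many $C_{n'}$. In other words, some ultrafilter on $\N$ would contain infinitely many $C_{n'}$. As the sets $S_{n'}$ are finite, it would contain sets $P_{t_{n'}}$ with $t_{n'}\in S_{n'}$ for infinitely many $n'$. Any two of these sets intersect, so the nodes $t_{n'}$ are pairwise comparable. They lie in $T$ and have labels $\alpha|n'$. This gives $\alpha\in\Pi(T)$, contrary to our assumption.

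Choose $L$ with $L^{-1/r'}\le\theta^6$. By \eqref{vanish}, we can select $n_1<\dots<n_L$ successively so that the sets
\[
D_i=\Big\{\omega\in\Lambda_{n_i}:\ v(\omega_1),v(\omega_2)\notin\bigcup_{k>i}C_{n_k}\Big\}
\]
satisfy $\lambda_{n_i}(D_i)>1/4$. Points from different sets $D_i$ have no vertex in common. For base vertices this holds by construction, and the apexes have different labels.

For each $i$, the triples $\xi\in H_{\alpha,n_i}$ with
\[
\kappa_\xi(D_i)>1/4,\qquad\|M_\emptyset(\chi_{D_i}h_\xi)\|_r<2\theta^6
\]
form a member of $\mathcal W_{n_i}$. Their second coordinates therefore form a member of $\mathcal U$. So we can choose one such triple $\xi_i$ for each $i$, all with the same second coordinate.

Let $h=L^{-1}\sum_i\chi_{D_i}h_{\xi_i}$. For $\sigma\ne\emptyset$, the functions $M_\sigma(\chi_{D_i}h_{\xi_i})$ are disjointly supported, whence $\|M_\sigma h\|_r\le L^{-1/r'}\le\theta^6$. Thus $\|Mh\|\le2\theta^6$. Lemma \ref{key} b) with $j=2$ gives
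\[
\frac14<\frac1L\sum_i\kappa_{\xi_i}(D_i)\le\sqrt2K\theta\le\frac{\sqrt2}{25},
\]
a contradiction.
\end{proof}

\section{Questions}\label{s:q}

\begin{itemize}
\item Can spaces as in Theorem \ref{main} be found among the complemented subspaces of the tensor square $X_p\otimes X_p$?
\item Does the Hardy space $H^1$ have a greedy basis with the property stated in Theorem \ref{main}?
\item Can the complemented embeddings in Theorem \ref{main} a) be replaced by arbitrary isomorphic embeddings, for a suitable greedy basis of $L_p$?
\end{itemize}

\section{Appendix}\label{s:app}

We prove here the two facts used in the construction. The first is the usual description of tensor powers of Rosenthal's space (compare \cite{S1,AT}).

\begin{lem}\label{rosenthal}
The space $Z$ is isomorphic to a complemented subspace of $L_p$.
\end{lem}

\begin{proof}
Let $(\zeta_i)_{i\in I}$ be independent symmetric $\{-1,0,1\}$-valued random variables on $[0,1]$, with $\E\zeta_i^2=\mu(i)$. Rosenthal \cite{Ro} proved that the orthogonal projection onto their span is bounded on $L_p$. His inequality for nonnegative independent variables states that
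\begin{equation}\label{ros}
\E\Big(\sum_ic_i\zeta_i^2\Big)^r\approx\sum_i\mu(i)c_i^r+\Big(\sum_i\mu(i)c_i\Big)^r\qquad(c_i\ge0).
\end{equation}
By Fubini's theorem, the tensor cube of this projection is bounded on $L_p([0,1]^3)$. For finitely supported $f$ on $\Omega$ and $k\in\N$, let
\[
f_k=\sum_{i,i',i''}f(k,i,i',i'')\,\zeta_i\otimes\zeta_{i'}\otimes\zeta_{i''}.
\]
By symmetry and Khintchine's inequality for triple Rademacher sums,
\[
\|f_k\|_p^p\approx\E\Big(\sum_{i,i',i''}f(k,i,i',i'')^2\,\zeta_i^2\otimes\zeta_{i'}^2\otimes\zeta_{i''}^2\Big)^r .
\]
Apply \eqref{ros} in each of the three variables in turn, and sum over $k$. This gives
\[
\sum_k\|f_k\|_p^p\approx\sum_\sigma\|M_\sigma(f^2)\|_r^r\approx\|f\|^p .
\]
So $f\mapsto(f_k)$ extends to an isomorphism from $Z$ onto a complemented subspace of $\ell_p(L_p([0,1]^3))\simeq L_p$.
\end{proof}

\begin{lem}\label{graphs}
There are finite regular bipartite graphs $F_u$ satisfying F1) and F2).
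\end{lem}

\begin{proof}
For each $d\ge2$ there are finite $d$-regular graphs of arbitrarily large girth \cite{ES}. Passing to the bipartite double cover preserves the degree and does not decrease the girth.

List the finite binary sequences as $u_1,u_2,\dots$ by nondecreasing length, so that the length of $u_k$ is at most $k$. Let $F_{u_k}$ be bipartite and regular of degree $d_k=(k+1)!$, with girth larger than the number of vertices of every earlier graph. Then F1) holds.

Let $F'$ be a subgraph of $F_{u_k}$ which is isomorphic to a subgraph of $F_{u_l}$. If $l<k$, its degrees are at most $d_k/(k+1)$, so it has at most $|F_{u_k}|/(k+1)$ edges. If $l>k$, it is a forest, so it has fewer than $q(u_k)=2|F_{u_k}|/d_k$ edges. In both cases F2) follows.
\end{proof}

\end{document}
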